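\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal convergence of commensurate approximants to the phase boundaries of 1D quasiperiodic lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately commensurate approximants can locate the localization transitions of one-dimensional (1D) quasiperiodic lattice models. The approximant with frequency $p/L$ reproduces, up to exponentially small terms, the value at $p/L$ of a function of the frequency $\tau$. We prove that this function is of Gevrey class 2 and that, for typical perturbations of the Aubry-Andr\'e model, it is in no better Gevrey class on any interval. A single approximant therefore generally errs by an amount of order $|\tau-p/L|$, and does not have the exponential accuracy proposed earlier. We obtain a true error $e^{-cL}$, for every irrational $\tau$, by extrapolating over approximants with at most $L$ sites. The same rule yields the Lyapunov exponents of finite-range chains at any coupling. In the worst case this rate is optimal among linear rules, and no rule improves its exponent by more than a factor of order $(\ln L)^{1/20}$.
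\end{abstract}

\maketitle

Quasiperiodic systems (QPS) can undergo localization transitions already in one dimension~\cite{AA}, as observed with cold atoms~\cite{Roati,Luschen} and with light~\cite{Lahini}. Their phase boundaries are known exactly for a few models~\cite{AA,Biddle,GPD,mosaic}. Elsewhere one uses approximate formulas~\cite{Vu} or commensurate approximants (CA), in which the irrational frequency $\tau$ is replaced by a fraction $p/L$~\cite{hidden}.

Gon\c{c}alves, Amorim, Castro and Ribeiro organized the CA into a renormalization group (RG) flow~\cite{RG}. They argued that higher harmonics of the characteristic polynomial decay exponentially in $L$, and concluded that phase boundaries are obtained with exponential accuracy. Their supplement notes that the mismatch $|\tau-p/L|$ can also matter, but does not estimate its effect. On the rigorous side, Avila showed for nearest-neighbor chains that the Lyapunov exponent is piecewise given by $C^\infty$ functions of $\tau$~\cite{Avila}. Exponential estimates on the harmonics of such chains appear in Refs.~\cite{Avila,JM}, and the spectral theory has since advanced considerably~\cite{AJS,GJY}. To our knowledge, neither the optimal regularity in $\tau$ nor the accuracy attainable from CA has been determined.

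Here, we settle the first question and give nearly matching bounds for the second. We show that the exponential accuracy of Ref.~\cite{RG} holds with respect to the wrong frequency, and fails with respect to the right one even in the toy model of that work. We then construct a rule that is exponentially accurate at the irrational frequency, for multi-band and long-range models and with no arithmetic condition on $\tau$. All proofs are in the Supplemental Material (SM).

\paragraph*{Illustrative toy model.---}
Take a chain with hopping $-1$ and potential~\cite{SE,RG}
\begin{equation}
\mathcal V_j=V\cos(2\pi\tau j+\phi)+V_2\cos[2(2\pi\tau j+\phi)].
\label{toy}
\end{equation}
For $V_2=0$ this is the Aubry-Andr\'e model (AAM). For small $V_2$ and an energy $|E|\le5$, the phase boundary is a convergent series in $V_2$,
\begin{equation}
V_c(\tau)=2-EV_2+V_2^2\cos 2\pi\tau+O(V_2^3).
\label{Vc}
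\end{equation}
The critical coupling $V_{p/L}$ of a CA is exponentially close to $V_c(p/L)$. Its error is therefore
\begin{multline}
V_{p/L}-V_c(\tau)=2\pi V_2^2\sin(2\pi\tau)\,[1+O(V_2)]\Big(\tau-\frac pL\Big)\\
+O\big(|\tau-p/L|^2+e^{-\eta L}\big),
\label{toyerror}
\end{multline}
with $\eta>0$. The leading coefficient is nonzero for every irrational $\tau$ and every small $V_2\ne0$. Along the Fibonacci approximants of the golden mean, the error is thus of exact order $L^{-2}$.

Interpolating linearly between two consecutive Fibonacci approximants reduces the error to $O(L^{-4})$. How far such an improvement can go depends on the smoothness of $V_c(\tau)$.

\paragraph*{General theory.---}
For $r=(m,n)\in\mathbb Z^2$ let $|r|=|m|+|n|$ and
\begin{equation}
(T_r\psi)_j=e^{imk}\,e^{in[2\pi\tau(j+m/2)+\phi]}\,\psi_{j+m}.
\end{equation}
We consider $H-E=\sum_r h_rT_r$. The $d\times d$ matrices $h_r=h_{-r}^\dagger$ decay exponentially in $|r|$, are independent of $\tau$, and are analytic in a tuning parameter $\lambda$, which may be the energy. For a reduced fraction $\tau=p/L$, the determinant of $H-E$ on $L$-periodic sequences is
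\begin{equation}
\mathcal P=\sum_r c_r\,e^{i(m\kappa+n\varphi)},\qquad \kappa=Lk,\quad\varphi=L\phi .
\end{equation}
The fundamental couplings of Ref.~\cite{RG} are $|t_R|=2|c_{10}|$ and $|V_R|=2|c_{01}|$.

Following Avila~\cite{Avila}, we give the phases imaginary parts. For $\xi=(x,y)\in\mathbb R^2$ set
\begin{equation}
A(\xi)=\sum_r h_r\,e^{r\cdot\xi}\,T_r .
\end{equation}
We call $\xi$ \emph{gapped} if $A(\xi)$ has an inverse on the infinite chain that is bounded uniformly in $\phi$. We also require that the coefficients of $A(\xi)$ still decay exponentially, and be analytic in $\lambda$ in the corresponding weighted norm.

\begin{theorem}\label{t:flow}
Let $\xi$ be gapped at $(\tau_0,\lambda_0)$. There are $r\in\mathbb Z^2$, constants $C,\eta>0$ and a function $f_r(\tau,\lambda)$, analytic in $\lambda$, such that near $(\tau_0,\lambda_0)$ and for large $L$
\begin{align}
L^{-1}\ln|c_r|&=f_r(p/L,\lambda)+O(e^{-\eta L}),\label{finite}\\
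|\partial_\tau^jf_r|&\le C^{j+1}(j!)^2\qquad(j\ge0).\label{gevrey}
\end{align}
\end{theorem}

We call such a harmonic $r$ \emph{dominant}. A function obeying Eq.~\eqref{gevrey} with $(j!)^s$ on the right is of Gevrey class $s$; the case $s=1$ is analyticity. The exponent 2 has a geometric origin. The function $f_r$ is a sum over closed lattice walks, in which $\tau$ couples to the enclosed area, as in the Hofstadter problem~\cite{Bellissard,Ouvry}. A walk of length $\ell$ is exponentially suppressed, but can enclose an area of order $\ell^2$.

A \emph{regular transition} is a point where two harmonics $r,r'$ are dominant, $\gamma=f_r-f_{r'}$ vanishes, and $\partial_\lambda\gamma\ne0$. The extended-localized boundary of Ref.~\cite{RG} corresponds to $r=(0,1)$ and $r'=(1,0)$, for which $\gamma=\lim L^{-1}\ln|V_R/t_R|$.

\begin{corollary}\label{t:boundary}
Near a regular transition, the boundary $\gamma=0$ is a graph $\lambda_c(\tau)$ of Gevrey class 2. For large $L$, the equation $|c_r|=|c_{r'}|$ has a unique nearby solution,
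\begin{equation}
\lambda_{p/L}=\lambda_c(p/L)+O(e^{-\eta L}).
\label{data}
\end{equation}
\end{corollary}

Dominant harmonics exist at any coupling strength, whether the perturbations are relevant or irrelevant.

\begin{proposition}\label{t:lyap}
Let the hopping range be $R\ge1$, and suppose that $\det\sum_nh_{(R,n)}e^{in\theta}$ is not identically zero. For every irrational $\tau$ and every real $E$, each Lyapunov exponent of the transfer matrix equals $(f_r-f_{r'})/(m'-m)$ for some dominant harmonics $r=(m,n)$ and $r'=(m',n')$.
\end{proposition}

For a nearest-neighbor chain with an analytic potential, every critical energy lies on a boundary $\gamma=0$ with $r'=(1,0)$ and $r=(0,n)$. Here $n$ is Avila's acceleration. For $n=1$, the inverse localization length on the nearby spectrum is $\max(\gamma,0)$, so $\lambda_c$ is the true mobility edge.

\paragraph*{Fixed-point models.---}
Corollary~\ref{t:boundary} shows when a single sequence of CA suffices. Suppose that the convergents of $\tau$ obey $|\tau-p/L|\ge e^{-o(L)}$, as they do for almost every $\tau$ and for every algebraic irrational. If the first nonzero derivative of $\lambda_c$ at $\tau$ has order $j$, the error is of order $|\tau-p/L|^j$, which is not exponentially small. Exponential convergence thus requires all derivatives of $\lambda_c$ to vanish at $\tau$.

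It follows that exponential convergence holds for almost every $\tau$ in an interval if and only if $\lambda_c$ is constant there. The solvable models of Refs.~\cite{AA,Biddle,GPD,mosaic} have $\tau$-independent boundaries, which explains why the difficulty is absent for them.

\paragraph*{Asymptotic models.---}
Typical perturbations of the AAM behave very differently. Add to it $\sum_{i=1}^Kw_iB_i$, where the $B_i$ are Hermitian finite combinations of the $T_r$ and $B_1=T_{(0,2)}+T_{(0,-2)}$. The toy model is the case $K=1$, with $w_1=V_2/2$.

\begin{theorem}\label{t:sharp}
Fix $|E|\le5$. For almost every small $w\in\mathbb R^K$, there is no interval on which $V_c(\tau)$ is of Gevrey class $s<2$. In particular, $V_c(\tau)$ is nowhere analytic. For the toy model, the exceptional values of $V_2$ form a set of Hausdorff dimension zero.
\end{theorem}

Equation~\eqref{gevrey} is therefore the sharp form, on the Gevrey scale, of the smoothness found in Ref.~\cite{Avila}.

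\paragraph*{Exponentially accurate phase boundaries.---}
Gevrey class 2 is just enough to recover exponential accuracy. Among the reduced fractions $p_i/L_i$ with $L/2<L_i\le L$, take the $N$ closest to $\tau$. Let $\Lambda_N$ be the value at $\tau$ of the polynomial of degree less than $N$ through the points $(p_i/L_i,\lambda_{p_i/L_i})$.

\begin{theorem}\label{t:rule}
Consider a regular transition at any irrational $\tau$. For each sufficiently small $\epsilon>0$ there are $C,c>0$ such that, for large $L$,
\begin{equation}
|\Lambda_{\lfloor\epsilon L\rfloor}-\lambda_c(\tau)|\le Ce^{-cL}.
\label{main}
\end{equation}
A bound of the same form holds for the following choice of $N$, which needs no knowledge of the model. Start at $N=\lceil\sqrt L\rceil$, and increase $N$ as long as $N+1\le L/2$ and $|\Lambda_{N+1}-\Lambda_N|\le2^{-N}$.

Applied to the data $L_i^{-1}\ln|c_r/c_{r'}|$, the same rule gives $f_r-f_{r'}$, and hence each Lyapunov exponent of Proposition~\ref{t:lyap}, with exponentially small error.
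\end{theorem}

The rule uses of order $L$ approximants, many more than the continued-fraction sequence provides. They all lie within $O(1/L)$ of $\tau$, so the truncation error is $(CN/L)^N$. The finite-size errors in Eq.~\eqref{data} are amplified by at most $(CL/N)^N$. Taking $N=\epsilon L$ controls both. A similar balance is used to extrapolate noisy analytic data~\cite{DT}, and the stopping criterion is a version of Lepskii's~\cite{Lepskii}.

We now show that the rate cannot be improved. Let $\mathcal B$ be the set of Hermitian single-band perturbations $\sum_r\delta h_rT_r$ of the AAM with $\sum_r|\delta h_r|e^{4|r|}\le\epsilon_0$, where $\epsilon_0$ is a small constant. Set $E=0$. A \emph{rule} estimates $V_c(\tau)$ from $\tau$ and from the critical couplings of all CA with at most $L$ sites. It is \emph{linear} if the estimate is a linear combination of these couplings, with weights that depend only on $\tau$ and $L$. Its error is the supremum over $\mathcal B$ and over irrational $\tau\in[0,1]$.

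\begin{theorem}\label{t:opt}
There are $C,c>0$ such that, for large $L$:
(i) the linear rule $\Lambda_{\lfloor\epsilon L\rfloor}$ has error at most $e^{-cL}$;
(ii) every linear rule has error at least $e^{-CL}$;
(iii) every rule has error at least $\exp[-CL(\ln L)^{1/20}]$.
\end{theorem}

\paragraph*{Discussion.---}
We separated the two errors made by a CA. The finite-size error is exponentially small, as anticipated in Ref.~\cite{RG}. The frequency error generally decays as a power law and dominates. It is governed by a smooth but typically nowhere analytic function, and can be reduced to $e^{-cL}$ by combining approximants. The best worst-case error of any rule is $\exp(-L^{1+o(1)})$.

Our statements on phase boundaries concern regular transitions. They do not cover tangential crossings, or the edges of critical phases, where a harmonic ceases to be dominant. Lyapunov exponents at such points are still covered under the hypothesis of Proposition~\ref{t:lyap}. The constants depend on the model and are not optimized, and we have not tested the rule numerically. We do not know whether the logarithm in Theorem~\ref{t:opt}(iii) can be removed.

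\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}
{\large\bf Supplemental Material}
\end{center}

We write $U=T_{(1,0)}$, $W=T_{(0,1)}$ and $q=e^{2\pi i\tau}$. The basic relation is
\begin{equation}
T_rT_{r'}=e^{i\pi\tau\,r\wedge r'}\,T_{r+r'},\qquad r\wedge r'=mn'-nm' .
\label{weyl}
\end{equation}
For $A=\sum_rA_rT_r$ set $\Tr A=\operatorname{tr}A_0$, $\|A\|_\eta=\sum_r\|A_r\|e^{\eta|r|}$ and $\|A\|=\|A\|_0$. For real $\tau$ these norms are submultiplicative and bound the operator norm. Products are jointly continuous in $\tau$ and in their factors. The constant $C$ may change from line to line.

\section{Dependence on the frequency}\label{S:freq}

In this section we construct the function $F=\frac12\Tr\ln A^\dagger A$ and show that it is of Gevrey class 2.

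\subsection{A convergent expansion}

Let $A^0=A(\xi)$ at $(\tau_0,\lambda_0)$, with $\|A^0\|_\eta<\infty$, and let $B=\|A^0\|^2$. Since $\xi$ is gapped, $X^0=1-A^{0\dagger}A^0/B$ has operator norm at most some $\theta_0<1$, uniformly in $\phi$. Each coefficient of $(X^0)^j$ is a Fourier coefficient in $\phi$ of a matrix element, so it is bounded by $\theta_0^j$. Splitting the sum over $r$ at $|r|=Kj$ gives
\[
\|(X^0)^j\|\le(2Kj+1)^2\theta_0^j+e^{-\eta Kj}\|X^0\|_\eta^j .
\]
Taking first $K$ and then $j_0$ large, we get $\|(X^0)^{j_0}\|\le1/4$.

We now let $A$ and $A'$ be independent complex arrays close to $A^0$ and $A^{0\dagger}$ in $\|\cdot\|_\eta$. To keep track of the length of a walk, define
\[
A_z=\sum_{|r|\le R}A_rT_r+\sum_{|r|>R}z^{|r|}A_rT_r,\qquad X_z=z\,(1-A'_zA_z/B),
\]
with $A'_z$ defined like $A_z$. Choose $R$ large, $z_0\in(1,e^\eta)$ close to 1, a short interval $J$ centered at $\tau_0$, and a small neighborhood for $(A,A')$. By continuity, $\|X_z^{j_0}\|\le1/2$ for $|z|\le z_0$ and $\tau\in J$. The function
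\begin{equation}
\frac d2\ln B-\frac12\sum_{j\ge1}\frac{\Tr X_z^j}{j}=\sum_{\ell\ge0}F_\ell(\tau)\,z^\ell
\label{series}
\end{equation}
is then holomorphic and bounded in $|z|<z_0$. Hence $|F_\ell|\le Cz_0^{-\ell}$ on $J$. We define $F=\sum_\ell F_\ell$, the value at $z=1$. For $A'=A^\dagger$ it equals $\frac12\Tr\ln A^\dagger A$.

\subsection{The Gevrey bound}

Each $F_\ell$ is a finite sum of words $T_{r_1}\cdots T_{r_j}$ with $\sum_ir_i=0$. A word has at most $2\ell$ letters, and its letters with $|r_i|>R$ have total length at most $\ell$. Thus $\sum_i|r_i|\le(2R+1)\ell$. By Eq.~\eqref{weyl}, the word equals $e^{i\pi\tau\sigma}$ with
\[
|\sigma|\le\tfrac12\Big(\sum_i|r_i|\Big)^2\le C\ell^2 .
\]
The absolute values of the coefficients of these words sum to at most $C^\ell$. This follows by majorizing Eq.~\eqref{series} term by term at a small value of $z$. So $F_\ell$ is entire in $\tau$, and $|F_\ell|\le e^{C\ell^2}$ for $|\im\tau|\le1$ and $\ell\ge1$.

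Apply the two-constants theorem on each of the two half discs with diameter $J$. If $\re\tau$ lies in the middle half of $J$, the harmonic measure of the arc is at most $C|\im\tau|$. Therefore
\[
\ln|F_\ell(\tau)|\le\ln\big(Cz_0^{-\ell}\big)+C\ell^2|\im\tau| .
\]
Let $J'$ be the middle third of $J$, and put $\theta=z_0^{-1/2}<1$. For small $\delta$ we obtain
\begin{equation}
|F_\ell(\tau)|\le C\theta^\ell\quad\text{on}\quad\Omega_\ell=\{\tau\in\mathbb C:\operatorname{dist}(\tau,J')<\delta/\ell\}.
\label{shrink}
\end{equation}
Cauchy's estimate now gives, on $J'$ and for $j\ge1$,
\begin{equation}
|\partial_\tau^jF|\le C\,j!\,\delta^{-j}\sum_\ell\ell^j\theta^\ell\le C^{j+1}(j!)^2 .
\label{G2}
\end{equation}

All these bounds are uniform in $(A,A')$, on which $F$ depends holomorphically. We set $A=A(\xi')$ and $A'=A(-\xi')$, with $\xi'$ near $\xi$, and reduce $\eta$ so that both are analytic in $\xi'$. For real $\lambda$ we have $A'=A^\dagger$. This defines $F(\tau,\lambda,\xi')$, analytic in $\lambda$ and $\xi'$.

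\section{Finite-size corrections and phase boundaries}\label{S:finite}

\subsection{Proof of Theorem~\ref{t:flow}}

Let $p/L\in J$, and let $\lambda$ be complex and close to $\lambda_0$. On $L$-periodic sequences the $T_r$ are unitary matrices obeying Eq.~\eqref{weyl}. Since $\|X_1^{j_0}\|\le1/2$, the matrix $A'A=B(1-X_1)$ has a bounded inverse. Hence $A(\xi')$ and its inverse are bounded uniformly in $L$, $k$ and $\phi$.

The determinant of $A(\xi')$ is $\mathcal P(\zeta)$, with $\zeta=(\kappa,\varphi)-iL\xi'$. After reducing $\eta$, the function $\mathcal P$ thus has no zeros on the tube $|\xi'-\xi|_\infty\le\eta$, and $|\ln|\mathcal P||\le CL$ there. We can write
\[
\mathcal P=e^{ir\cdot\zeta+g(\zeta)},\qquad g=\sum_{r'}g_{r'}e^{ir'\cdot\zeta},
\]
where $r\in\mathbb Z^2$ is the pair of winding numbers and $g$ is periodic and holomorphic.

The average over $k$ and $\phi$ of the matrix trace, divided by $L$, equals $\Tr$. For real $\lambda$ this gives
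\begin{equation}
F(p/L,\lambda,\xi')=L^{-1}\langle\ln|\mathcal P|\rangle=r\cdot\xi'+L^{-1}\re g_0 .
\label{affine}
\end{equation}
The gradient of $F$ in $\xi'$ is continuous, and it is an integer vector at every rational $\tau$. It is therefore constant, and $r$ does not depend on the approximant. We define $f_r=F-r\cdot\xi'$. Then Eq.~\eqref{gevrey} is Eq.~\eqref{G2}.

We now have $|\re g|\le CL$ on the tube. For $r'\neq0$ put
\[
a=g_{r'}e^{Lr'\cdot\xi},\qquad a'=g_{-r'}e^{-Lr'\cdot\xi},\qquad u=e^{\eta L|r'|}.
\]
On the two tori $\xi'=\xi\pm\eta\operatorname{sgn}r'$, the Fourier coefficient $r'$ of $2\re g$ is $au^{\pm1}+\overline{a'}u^{\mp1}$. Both values are $O(L)$, so $|a|\le CL/(u-u^{-1})$. Summing over $r'\ne0$ and exponentiating, we get for large $L$
\begin{equation}
c_r=e^{g_0}\big[1+O(Le^{-\eta L})\big],\qquad
\sum_{r'\ne r}|c_{r'}|\,e^{L(r'-r)\cdot\xi}\le CLe^{-\eta L}|c_r| .
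\label{dominance}
\end{equation}
The first relation and Eq.~\eqref{affine} prove Eq.~\eqref{finite}. The second is the precise sense in which the other harmonics are irrelevant.

\subsection{Proof of Corollary~\ref{t:boundary}}

Let $\gamma^{[\ell]}$ be the partial sums of the expansion of $\gamma$ given by Eq.~\eqref{series}. They are holomorphic for $\tau\in\Omega_\ell$ and $\lambda$ in a disc around $\lambda_0$. Choose this disc so that $|\gamma(\tau_0,\lambda)|\ge c|\lambda-\lambda_0|$ on it. Next take $\ell_0$ large, and then shrink $J'$ and $\delta$. By Eq.~\eqref{shrink}, every $\gamma^{[\ell]}(\tau,\cdot)$ with $\ell\ge\ell_0$ and $\tau\in\Omega_\ell$ is then uniformly close to $\gamma(\tau_0,\cdot)$.

By Rouch\'e's theorem, $\gamma^{[\ell]}$ has a single zero $\lambda^{[\ell]}(\tau)$, holomorphic on $\Omega_\ell$. Its $\lambda$ derivative is bounded away from zero there, so $|\lambda^{[\ell]}-\lambda^{[\ell-1]}|\le C\theta^\ell$. Thus $\lambda_c=\lim\lambda^{[\ell]}$ is a series obeying Eq.~\eqref{shrink}, and Eq.~\eqref{G2} applies to it.

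Equation~\eqref{dominance} holds for complex $\lambda$. By Cauchy's estimate, Eq.~\eqref{finite} may therefore be differentiated in $\lambda$. So $L^{-1}\ln|c_r/c_{r'}|$ is strictly monotone near $\lambda_0$ and lies within $O(e^{-\eta L})$ of $\gamma(p/L,\lambda)$. This proves Eq.~\eqref{data} and uniqueness. All constants are uniform under small changes of the model in the weighted norm.

\section{Lyapunov exponents}\label{S:lyap}

Here we prove Proposition~\ref{t:lyap}. Let $b(\theta)$ be the determinant of the longest hopping matrix, and let $\mathsf M(\theta)$ be the transfer matrix, of size $2Rd$. Then $b\,\mathsf M$ is analytic and its determinant is not identically zero. Let $\mathcal L_1(y)\ge\dots\ge\mathcal L_{2Rd}(y)$ be the Lyapunov exponents of $\mathsf M$ at the phase $\phi-iy$. They are finite and continuous in $y$.

We use Theorems 1.2, 1.3 and 1.5 of Ref.~\cite{AJS}, applied to $b\,\mathsf M$. For an analytic cocycle with finite exponents and irrational frequency, they state the following.
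\begin{enumerate}
\item Each partial sum $\mathcal L_1+\dots+\mathcal L_i$ is affine near every sufficiently small $y\ne0$.
\item Where this sum is affine and $\mathcal L_i>\mathcal L_{i+1}$, the cocycle has a dominated splitting of index $i$.
\item The exponents are jointly continuous in the cocycle and the frequency, also along rational frequencies tending to $\tau$.
\end{enumerate}

Choose $y_0$ so that, for $0<y<y_0$, the extreme hopping matrices are invertible, the $\mathcal L_i(y)$ are affine, and their multiplicities are constant. Take $x\notin\{\mathcal L_i(y)\}$. The exponents above and below $x$ belong to continuous invariant subbundles. By unique ergodicity they bound the growth on these subbundles uniformly~\cite{Furman}. So $e^{-x}\mathsf M$ has an exponential dichotomy, which provides a bounded Green function for $A(x,y)$. Thus $(x,y)$ is gapped.

For a CA with monodromy matrix $\mathsf M_L$, the Floquet identity~\cite{Molinari} reads
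\[
|\mathcal P|=|\mu|^{-Rd}\,|\det(\mu-\mathsf M_L)|\prod_{j=1}^L|b(\theta_j)|,\qquad \mu=e^{i\kappa+Lx},
\]
where $\theta_j$ are the complex phases in the unit cell. At a gapped shift and for $p/L$ near $\tau$, no eigenvalue of $\mathsf M_L$ has modulus $e^{Lx}$. We average over $\kappa$ with Jensen's formula, average over $\varphi$, and let $p/L\to\tau$. By Eq.~\eqref{affine} and the third statement above,
\begin{equation}
F(x,y)=\langle\ln|b|\rangle-Rd\,x+\sum_i\max\{x,\mathcal L_i(y)\}
\label{thouless}
\end{equation}
at every gapped shift.

The right-hand side is continuous. On the two sides of the line $x=\mathcal L_i(y)$ it equals $f_r+r\cdot\xi$ and $f_{r'}+r'\cdot\xi$, for dominant harmonics with $m\ne m'$. Equating the two on the line and letting $y\to0$ gives $\mathcal L_i(0)=(f_r-f_{r'})/(m'-m)$, as claimed.

For a nearest-neighbor chain with unit hopping, $f_{10}=0$ and $F(0,y)=\mathcal L_1(y)$ at gapped shifts. The function $\mathcal L_1(y)$ is even, convex and piecewise affine with integer slopes~\cite{Avila}. At a critical energy it equals $n|y|$ near zero, with $n\ge1$. Hence $(0,n)$ is dominant and $f_{0n}-f_{10}=0$.

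Suppose next that $(0,1)$ is dominant at a shift $(0,y_1)$ with $y_1>0$. Then $\mathcal L_1(y)=\max\{\mathcal L_1(0),\gamma+y\}$ on $[0,y_1]$. If $\mathcal L_1$ is positive and constant near $y=0$, then $E$ is outside the spectrum~\cite{Avila}. On the spectrum we therefore have $\mathcal L_1(0)=\max(\gamma,0)$. The energy is subcritical, critical or supercritical according to the sign of $\gamma$.

\section{Extrapolation over approximants}\label{S:rule}

\subsection{Location of the nodes}

We claim that for $N\le L/2$ all $N$ nodes lie within $73/L$ of $\tau$. Take $2N$ consecutive Farey fractions of order $L$, starting with the last one below $\tau$. Let $\Delta$ be the length they span.

Two neighbors with denominators $L'$ and $L''$ obey $L'+L''>L$. So at least $N$ of the $2N$ denominators exceed $L/2$. Moreover, the gap between the two neighbors is
\[
\frac1{L'L''}\le\frac2L\Big(\frac1{L'}+\frac1{L''}\Big).
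\]
Distinct fractions with denominators at most $Q$ are at least $Q^{-2}$ apart. The $i$th smallest denominator in the window is therefore at least $\sqrt{(i-1)/\Delta}$. Summing the gaps,
\[
L\Delta\le4\Big(1+\sum_{i=2}^{2N}\sqrt{\frac{\Delta}{i-1}}\Big)\le4+8\sqrt{L\Delta}.
\]
This gives $L\Delta\le(4+\sqrt{20})^2<73$, which proves the claim.

\subsection{Proof of Theorem~\ref{t:rule}}

With exact data $\lambda_c(p_i/L_i)$, the Lagrange remainder and the Gevrey bound give an error of at most
\[
\frac{C^{N+1}(N!)^2}{N!}\Big(\frac{73}{L}\Big)^N\le C\Big(\frac{CN}{L}\Big)^N .
\]
The nodes are at least $L^{-2}$ apart. The absolute values of the Lagrange weights therefore sum to at most
\[
\sum_{i=1}^N\frac{(73L)^{N-1}}{(i-1)!\,(N-i)!}=\frac{(146L)^{N-1}}{(N-1)!}\le\Big(\frac{400L}{N}\Big)^N .
\]
By Eq.~\eqref{data}, each datum has an error $O(e^{-\eta L/2})$. Altogether,
\begin{equation}
|\Lambda_N-\lambda_c(\tau)|\le C\Big(\frac{CN}{L}\Big)^N+C\Big(\frac{400L}{N}\Big)^Ne^{-\eta L/2}.
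\end{equation}
Choose $\epsilon$ so small that $C\epsilon\le1/8$ and $\epsilon\ln(3200/\epsilon)\le\eta/2$. The right-hand side is then at most $2C\,8^{-N}$ for all $N\le\epsilon L$. This proves Eq.~\eqref{main}.

For large $L$, the same bound shows that the stopping test is passed whenever $\sqrt L\le N<\lfloor\epsilon L\rfloor$. The procedure thus reaches $N=\lfloor\epsilon L\rfloor$. All later accepted steps together change the estimate by at most $2^{1-\lfloor\epsilon L\rfloor}$.

The proof used only Eq.~\eqref{data} and the Gevrey bound. By Theorem~\ref{t:flow}, it applies unchanged to $f_r-f_{r'}$.

\section{Perturbations of the Aubry-Andr\'e model}\label{S:AAM}

\subsection{The phase boundary}

Let $v=V/2$ and consider
\[
H-E=-(U+U^{-1})+v(W+W^{-1})-E+\delta H,
\]
with $|E|\le5$, $|v-1|\le1/4$ and $\|\delta H\|_4\le\epsilon_0$. Let $e$ be one of $(\pm1,0)$, $(0,\pm1)$, and let $h_e$ be the corresponding unperturbed coefficient, $-1$ or $v$. At $\xi=e\ln30$ we can write $A(\xi)=30h_eT_e(1+Z_e)$ with $\|Z_e\|<1/2$. This shift is therefore gapped for every real $\tau$.

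Put $\Phi_e=\Tr\ln(1+Z_e)$. Only closed words contribute to the trace, so $\Phi_e$ does not depend on the shift. Equation~\eqref{affine} and continuity show that $e$ is dominant, with $f_e=\ln|h_e|+\re\Phi_e$. For Hermitian models $Z_{-e}=T_eZ_e^\dagger T_e^{-1}$, so $\Phi_{-e}=\overline{\Phi_e}$. Hence
\begin{equation}
\gamma=\ln v+\tfrac12\big(\Phi_{(0,1)}+\Phi_{(0,-1)}-\Phi_{(1,0)}-\Phi_{(-1,0)}\big).
\label{gamma}
\end{equation}
This expression is holomorphic in $v$ and in complex $\delta H$.

For $\delta H=0$, every term of $Z_e$ has $r\cdot e<0$, so $\Phi_e=0$. Thus $\gamma=\ln v+O(\|\delta H\|_4)$. For small $\epsilon_0$ it has a unique and simple zero $v_c(\tau,\delta H)$, which is holomorphic in $\delta H$ and obeys $|v_c-1|<1/4$. For Hermitian $\delta H$ this is a regular transition, with $V_c=2v_c$.

The model has period 2 in $\tau$. By compactness, after reducing $\epsilon_0$, the Gevrey bound on $v_c$ is uniform in $\tau$ and on the complex ball $\|\delta H\|_4\le\epsilon_0$. The constants of Secs.~\ref{S:finite} and~\ref{S:rule} are uniform on $\mathcal B$. This proves Theorem~\ref{t:opt}(i).

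For the AAM, $|V_R/t_R|=v^L$ for every $L$. A further reduction of $\epsilon_0$ therefore handles the finitely many small $L$ not covered by Corollary~\ref{t:boundary}. Every $V_{p/L}$ is then well defined and continuous on $\mathcal B$.

\subsection{The toy model}

Now $\delta H=w(W^2+W^{-2})$, with $w=V_2/2$. Every term of $Z_{(\pm1,0)}$ still has $r\cdot e<0$, so $\Phi_{(\pm1,0)}=0$. The symmetry $r\to-r$ gives $\Phi_{(0,-1)}=\Phi_{(0,1)}$. Thus
\[
\gamma=\ln v+\Tr\ln(1+Z),\qquad Z=\frac wv\,(W+W^{-3})-\frac1v\,W^{-1}(U+U^{-1}+E)+W^{-2},
\]
where we omit the shift. Write $\Tr\ln(1+Z)=\sum_{k\ge1}\Phi_kw^k$ and $v_c=1+\sum_{k\ge1}v_kw^k$. The lowest closed words give
\[
\Phi_1=\frac E{v^2},\qquad \Phi_2=\frac1{v^2}-\frac{1+\frac32E^2+2\cos2\pi\tau}{v^4}.
\]
Solving $\gamma=0$ yields $v_1=-E$ and $v_2=2\cos2\pi\tau$, which is Eq.~\eqref{Vc}. As a check, the couplings of Ref.~\cite{RG} for $\tau=1/3$ give the condition $V^3+6EVV_2+3VV_2^2=8$. Its solution is $V=2-EV_2-V_2^2/2+O(V_2^3)$, in agreement.

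This boundary contains points of the spectrum. Indeed, the top of the spectrum is continuous in $v$ and lies in $[-5,5]$, and $\gamma$ changes sign along it between $v=3/4$ and $v=5/4$.

\medskip
\noindent\textbf{Lemma.} \emph{The coefficient $v_k$ is a cosine polynomial in $2\pi\tau$ of degree at most $k^2/4$. For even orders, $v_{2\ell}=q^{\ell^2}+q^{-\ell^2}+{}$terms of lower degree.}

\medskip
\noindent\emph{Proof.} View a closed word in the terms of $Z$ as a walk whose height is the accumulated power of $W$. The only upward step is $wW/v$. A word of order $w^k$ therefore has $k'\le k$ unit up-steps and $k'$ unit down-steps, counting $W^{-2}$ and $W^{-3}$ as several steps.

Let $n_1\le\dots\le n_{k'}$ be the heights at which the unit down-steps end. They differ successively by at most 1, since each intermediate level is crossed. Each such step is followed by $U^{\epsilon_i}$ with $\epsilon_i\in\{0,\pm1\}$, and $\sum_i\epsilon_i=0$. The word equals $q^{-\sigma}$ with $\sigma=\sum_i\epsilon_in_i$. If $\bar n$ is a median of the $n_i$, then
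\[
|\sigma|\le\sum_i|n_i-\bar n|=\sum_{i\le k'/2}(n_{k'+1-i}-n_i)\le\sum_{i\le k'/2}(k'+1-2i)=\lfloor k'^2/4\rfloor .
\]
For $k=2\ell$, the value $|\sigma|=\ell^2$ requires $k'=k$, distinct heights, and $\epsilon_i=\pm\operatorname{sgn}(n_i-\bar n)$ with one overall sign. Up to cyclic rotation, the word is then
\[
W^{2\ell}\,(W^{-1}U^{\pm1})^\ell\,(W^{-1}U^{\mp1})^\ell .
\]
Its $4\ell$ rotations cancel the factor $1/(4\ell)$ in the logarithm. The coefficient of $q^{\pm\ell^2}$ in $\Phi_{2\ell}$ is thus $-v^{-4\ell}$. The reflection $U\to U^{-1}$ reverses $\sigma$, so each $\Phi_k$ is a cosine polynomial.

Expanding $\gamma=0$, we find that $v_k$ equals $-\Phi_k|_{v=1}$ plus products of at least two factors. Each factor is a $v_{k_i}$, or a $\Phi_{k_i}$ or one of its $v$ derivatives at $v=1$, with $k_i\ge1$ and $\sum_ik_i=k$. By induction, such a product has degree at most $\sum_ik_i^2/4<k^2/4$. This proves the lemma. \hfill$\square$

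\medskip
By Cauchy's estimate, $|v_k|\le2\varrho^{-k}$ for every sufficiently small $\varrho>0$. Bernstein's inequality then gives $|v_k''|\le Ck^4\varrho^{-k}$. Since $v_k'$ vanishes at the integers and half-integers, $|v_k'|\le Ck^4\varrho^{-k}|\sin2\pi\tau|$. Summing over $k\ge3$,
\[
\partial_\tau V_c=-2\pi V_2^2\sin(2\pi\tau)\,[1+O(V_2)],
\]
uniformly in $\tau$. Together with Eq.~\eqref{data}, this proves Eq.~\eqref{toyerror}.

\subsection{Proof of Theorem~\ref{t:sharp}}

The argument uses potential theory in the parameters, in the spirit of Ref.~\cite{PM}. Choose $\varrho<1$ so that the uniform Gevrey-2 bound holds on the complex ball $|w|<2\varrho$. For an interval $I$ with $|I|<1$, an exponent $1\le s<2$ and a constant $C_0$, define the compact set
\[
\mathcal K=\big\{w\in\mathbb C^K:\ |w|\le\varrho,\ \ \sup_I|\partial_\tau^jv_c|\le C_0^{j+1}(j!)^s\ \text{for all }j\big\}.
\]
The exceptional parameters are covered by countably many such sets. It suffices to show that each is pluripolar. A pluripolar set meets $\mathbb R^K$ in a null set, and for $K=1$ it has Hausdorff dimension zero~\cite{Klimek}.

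Suppose that $\mathcal K$ is not pluripolar. The two-constants theorem~\cite{Klimek} then provides $\omega\in(0,1]$ such that every bounded holomorphic function $g$ on the ball obeys
\[
|g(w)|\le\Big(\sup_{\mathcal K}|g|\Big)^\omega\Big(\sup_{|w'|<2\varrho}|g(w')|\Big)^{1-\omega}\qquad(|w|\le\varrho).
\]
Apply this to $\partial_\tau^jv_c$, and then use Cauchy's estimate on the circle $w=(\varrho e^{i\vartheta},0,\dots,0)$. With $s'=\omega s+2(1-\omega)<2$, the coefficients of the toy model obey
\begin{equation}
|v_{2\ell}^{(j)}|\le\varrho^{-2\ell}C^{j+1}(j!)^{s'}\ \ \text{on }I,\qquad
|v_{2\ell}^{(j)}|\le2\varrho^{-2\ell}(2\pi\ell^2)^j\ \ \text{on }\mathbb R .
\label{twobounds}
\end{equation}
The second bound is Bernstein's inequality.

Fix $\beta>0$ and expand $v_{2\ell}(\tau+i\beta/\ell)$ in a Taylor series around $\tau\in I$. For $j\ge4\pi e\beta\ell$, the second bound shows that the $j$th term is at most $2\varrho^{-2\ell}2^{-j}$. For smaller $j$, the first bound gives $C\varrho^{-2\ell}(C\beta j^{s'-1}/\ell)^j$. Since $s'<2$, this is at most $C\varrho^{-2\ell}2^{-j}$ for large $\ell$. Hence
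\[
|v_{2\ell}(\tau+i\beta/\ell)|\le C\varrho^{-2\ell}\quad(\tau\in I),\qquad
|v_{2\ell}(\tau+i\beta/\ell)|\le2\varrho^{-2\ell}e^{2\pi\beta\ell}\quad(\tau\in\mathbb R),
\]
where the second estimate uses only the second bound in Eq.~\eqref{twobounds}.

By the lemma, $q^{\ell^2}v_{2\ell}$ is a polynomial in $q$ with constant term 1. Jensen's inequality gives
\[
2\pi\beta\ell\le\int_0^1\ln|v_{2\ell}(\tau+i\beta/\ell)|\,d\tau\le2\pi\beta\ell\,(1-|I|)+2\ell\ln(1/\varrho)+O(1).
\]
For $\beta>\ln(1/\varrho)/(\pi|I|)$ this fails as $\ell\to\infty$. So $\mathcal K$ is pluripolar, and the theorem follows.

\section{Lower bounds}\label{S:lower}

There are at most $2L^2$ distinct CA with at most $L$ sites. We prove the lower bounds for rules based on any $D$ real numbers $d_1,\dots,d_D$ that depend continuously on the model, and then set $D=2L^2$. The dimension arguments are standard in the theory of widths~\cite{Pinkus}. The task is to show that $v_c(\tau)$ responds to the model in enough independent ways.

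Let $G_e$ be the inverse of the unperturbed operator at $E=0$, expanded at the shift $e\ln30$. Then $\Phi_e=\Tr\ln(1+G_e\,\delta H)$, as one sees by differentiating both sides along $\delta H$. For example,
\begin{equation}
G_{(0,1)}=\frac1v\sum_{j\ge0}\big[v^{-1}W^{-1}(U+U^{-1})-W^{-2}\big]^jW^{-1}.
\label{green}
\end{equation}
This series contains only terms with $m+n$ odd and $n\le-1-|m|$. Its only term with $n=-1$ is $W^{-1}/v$. The other three $G_e$ are supported on the rotated cones. Consequently, a product of $j$ perturbations $T_{r_i}$ with total $S=\sum_ir_i$ contributes to $\Phi_e$ only if
\begin{equation}
S_1+S_2\equiv j\pmod 2\qquad\text{and}\qquad S\cdot e\ge j+|S\wedge e| .
\label{selection}
\end{equation}

\subsection{Linear rules}

Let $M=\lceil\sqrt D\,\rceil$. Each integer $1\le\ell\le2M^2$ can be written as $\ell=M(2\beta+1)-\alpha$, with integers $0\le\alpha<2M$ and $0\le\beta\le M$. Define
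\[
r_1=(\alpha,\alpha-2\beta),\qquad r_2=(2M,2M)-r_1,\qquad r_3=(-2M,3-2M),
\]
so that $|r_i|\le6M$. Take $\delta H=\sum_{i=1}^3(z_iT_{r_i}+z_i'T_{-r_i})$. We first set $z'=0$ and work modulo $z_1^2,z_2^2,z_3^2$.

By parity, Eq.~\eqref{selection} removes the terms $z_1$, $z_2$, $z_1z_3$ and $z_2z_3$ from $\gamma$. The term $z_1z_2$ has $S=(2M,2M)$ and violates the inequality. The term $z_1z_2z_3$ has $S=(0,3)$. It appears only in $\Phi_{(0,1)}$, with all three Green functions replaced by $W^{-1}/v$.

Let $\tilde r_i=r_i-(0,1)$. A direct calculation gives $\tilde r_1\wedge\tilde r_2=2\ell$. By Eq.~\eqref{weyl}, the two cyclic orders of the three factors contribute $v^{-3}q^{\ell}$ and $v^{-3}q^{-\ell}$. Equation~\eqref{gamma} becomes
\[
\gamma=\ln v+a(\tau,v)\,z_3+v^{-3}\cos(2\pi\ell\tau)\,z_1z_2z_3
\]
for some function $a$. The coefficient of $z_1z_2z_3$ in $v_c$ is therefore exactly $-\cos2\pi\ell\tau$.

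The function $v_c$ is holomorphic and bounded on the polydisc of radius $\varrho_0=\epsilon_0e^{-24M}/6$ in $(z,z')$. Choose $z_i=\varrho e^{i\vartheta_i}$ and $z_i'=\bar z_i$, which gives models in $\mathcal B$. Averaging over the three angles,
\[
\big\langle e^{-i(\vartheta_1+\vartheta_2+\vartheta_3)}v_c\big\rangle=-\varrho^3\cos2\pi\ell\tau+O\big((\varrho/\varrho_0)^5\big).
\]
With $\varrho=c\varrho_0^{5/2}$ and $c$ a small constant, the remainder is at most $\varrho^3/10$.

Restrict $\tau$ to more than $4M^2$ equally spaced irrational points around the circle $[0,1)$, and use the root-mean-square norm. The $2M^2$ cosines are then orthogonal, with norm $1/\sqrt2$. A linear rule has the form $\sum_i\omega_i(\tau)d_i$, so its outputs lie in a subspace $\mathcal S$ of dimension at most $D\le M^2$. The squared projections onto $\mathcal S$ of the normalized cosines sum to at most $D$. Hence one of the cosines is at distance at least $1/2$ from $\mathcal S$.

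If the rule estimates $v_c$ with error $\mathcal E$, then every $v_c$ lies within $\mathcal E$ of $\mathcal S$, and so does the average above. Therefore
\[
\mathcal E\ge\Big(\frac12-\frac1{10}\Big)\varrho^3\ge e^{-C\sqrt D}.
\]
This proves Theorem~\ref{t:opt}(ii).

\subsection{Arbitrary rules}

For integers $\alpha,\beta\ge1$ take $r=(\alpha-\beta,\alpha+\beta+1)$ and $\delta H=u(T_r+T_{-r})$, with $u$ real. By Eqs.~\eqref{gamma} and~\eqref{selection},
\[
v_c=1-u\re Q_{\alpha\beta}(\tau)+O(u^2),\qquad Q_{\alpha\beta}=\Tr(G_{(0,1)}T_r)\big|_{v=1}.
\]
We extend Eq.~\eqref{weyl} to half-integer labels and use $T_sT_{s'}T_s=T_{2s+s'}$. At $v=1$, Eq.~\eqref{green} then becomes
\[
G_{(0,1)}=W^{-1/2}\sum_{j\ge0}\big[T_{(-1,-1)}+T_{(1,-1)}-T_{(0,-2)}\big]^j\,W^{-1/2}.
\]
Thus $Q_{\alpha\beta}$ is a sum over lattice paths from $(0,0)$ to $(\alpha,\beta)$ with horizontal, vertical and diagonal steps. A path contributes $\pm q^\sigma$, with one minus sign for each diagonal step. The integer $\sigma$ is twice the signed area between the path and the chord. We have $|\sigma|\le\alpha\beta$, with equality only for the two paths through a corner. Reversing the order of the steps reverses $\sigma$. Hence $Q_{\alpha\beta}$ is real,
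\[
Q_{\alpha\beta}=q^{\alpha\beta}+q^{-\alpha\beta}+\text{terms of lower degree},
\]
and its coefficients are bounded by $3^{\alpha+\beta}$.

Ford~\cite{Ford} proved that the number of distinct products $\alpha\beta$ with $\alpha,\beta\le M$ is of order $M^2(\ln M)^{-\delta_0}(\ln\ln M)^{-3/2}$, where $\delta_0=0.086\ldots$\,. With $M=\lceil C\sqrt D\,(\ln D)^{1/20}\rceil$, we can thus choose $2D$ pairs with distinct products.

Form the $2D\times2D$ matrix of the Fourier coefficients of their polynomials $Q_i$ at these $2D$ frequencies. When ordered by the products, it is triangular with unit diagonal. Its singular values $\sigma_1\ge\dots\ge\sigma_{2D}$ therefore obey
\[
1=\prod_i\sigma_i\le\sigma_1^D\sigma_{D+1}^D,\qquad \sigma_1\le e^{CM}.
\]
So $\sigma_{D+1}\ge e^{-CM}$. By Parseval's identity, there is a real $(D+1)$-dimensional space of amplitudes $u=(u_i)$ on which
\[
\sup_\tau\Big|\sum_iu_iQ_i(\tau)\Big|\ge e^{-CM}|u| .
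\]

Consider the models $\delta H(u)=\sum_iu_i(T_{r_i}+T_{-r_i})$ on the sphere $|u|=\varrho$ in this space. They obey $\|\delta H\|_4\le\varrho e^{CM}$. By the Borsuk-Ulam theorem, some pair $\pm u$ has identical data $d_1,\dots,d_D$. On the other hand, Cauchy's estimate gives
\[
v_c(\tau,u)-v_c(\tau,-u)=-2\sum_iu_iQ_i(\tau)+O(\varrho^3e^{CM}).
\]
Take $\varrho=e^{-C'M}$ with $C'$ large. Both models then lie in $\mathcal B$. By continuity in $\tau$, their boundaries differ by at least $e^{-C''M}$ at some irrational $\tau\in[0,1]$. Any rule returns the same estimate for the two models, so it errs by at least half this amount on one of them. This proves Theorem~\ref{t:opt}(iii).

\end{document}
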